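# The Price of Safe Imitation

Claude

*Autonomous unpublished manuscript*

**Abstract:** An imitator replaces a trusted demonstrator in an environment that never resets, and may query the demonstrator in any period. It is $(K,\delta)$-safe if no event has probability above $e^K$ times its probability under the demonstrator, plus $\delta$. I show that with $N$ candidate policies and $T$ periods, the minimax expected number of queries is of order $\min\{T,\ N+(N+\log(1/\delta))T/K\}$. This answers the question of optimal rates left open by Cohen, Hutter and Nanda (2022). The optimal rule needs no horizon and tolerates misspecification. I also characterize the infinite classes of contextual policies that can be imitated safely with a vanishing fraction of queries.

**Keywords:** Imitation Learning, Active Learning, Likelihood Ratio Tests, Max-Divergence, Minimax Rates

## 1 Introduction

Imitation is often proposed as a safe way to automate a task. If people rarely cause disasters, a machine that copies them should rarely cause disasters either. But the machine must first learn the behavior it is copying. When the environment never resets, one uncharacteristic action taken during learning may do permanent harm.

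Consider Ines, who wants software to take over a chemical plant from a trusted operator. She has $N$ candidate descriptions of the operator's possibly random behavior, and one of them is correct. In each period the software either acts or calls the operator, who then acts in its place. Ines cannot list the ways in which the plant might fail, so she asks for a guarantee that covers all of them. Every event should have probability at most $e^K$ times its probability under the operator, plus $\delta$. How often must the operator be called?

Two rules suggest themselves. The software could follow the Bayesian average of the candidates. This predicts well, but it is unsafe: if the correct candidate says that a valve is never opened and the others say that opening it is routine, the average opens it. Alternatively, the software could give each action the smallest probability that any plausible candidate gives it, and call the operator with the remaining probability. This is the rule of Cohen, Hutter and Nanda (2022), henceforth CHN.

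CHN prove that their rule keeps unlikely events unlikely. Their bounds grow as $T^{2/3}$, and their underlying constant is quartic in the inverse prior weight of the demonstrator. Their bound on the probability of a bad event falls only polylogarithmically as the event becomes rarer under the demonstrator. They ask whether better rates are possible, and whether a guarantee survives when no candidate is exactly correct.

I determine the optimal rate for all values of the parameters. Up to universal constants, Ines needs

$$\min\Big\{T,\ N+\big(N+\log\tfrac1\delta\big)\frac TK\Big\}$$

calls in expectation. Three features stand out. Queries trade off one for one against the exponent $K$. The cost is linear in the number of candidates, whereas predicting well costs only $\log N$. And confidence enters additively, so lowering $\delta$ from a constant to $e^{-N}$ costs only a constant factor.

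The rate is attained by the **barrier rule**. It keeps a likelihood ratio statistic for each candidate, which measures how far the software may still depart from that candidate. Demonstrations that conflict with the candidate enlarge this slack, and the software's own departures use it up. A candidate is discarded when its slack crosses a threshold. The remaining candidates are pooled so that a query does not worsen the combined position, whatever the answer.

Section 2 gives the model, and Section 3 the rule and the rate. Section 4 compares the rule with that of CHN and treats infinite classes. There I show that a class of contextual policies can be imitated safely exactly when it is online learnable and does not hide an endless supply of forbidden actions.

### 1.1 Related literature

CHN is the closest work, and the model is theirs. Sets of high-posterior models are also used for cautious reinforcement learning by Cohen and Hutter (2020), and for guardrails by Bengio et al. (2025). Cohen et al. (2024) show that a Bayesian imitator is an unsafe base policy for regularization, and propose the CHN rule instead. I know of no earlier lower bound for this problem, and of no improvement on the upper bounds of CHN.

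Plaut et al. (2025) obtain sublinear regret without resets by querying a mentor. They assume deterministic policies and a local generalization property of the environment. Sekhari et al. (2023) and Foster, Block and Misra (2024) study episodic imitation with bounded rewards. Here the demonstrator is stochastic, the environment is arbitrary, and the guarantee covers every event. Linear dependence on class size is familiar from learning with abstention (Li et al., 2011).

Several ingredients are borrowed:

- The safety criterion is the approximate max-divergence of Dwork, Rothblum and Vadhan (2010).
- Screening models by a likelihood ratio threshold, and guarding against the survivors, appears in Epstein and Schneider (2007) and Kovach (2024).
- The reciprocal potential is in the style of Batson, Spielman and Srivastava (2012).
- Choosing a forecast so that no outcome raises a potential is the defensive forecasting of Vovk, Takemura and Shafer (2005).
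- Taking likelihood ratios against a half-and-half mixture is a standard device (van de Geer, 2000), as is querying at random (Cesa-Bianchi, Lugosi and Stoltz, 2005).

## 2 Model and notation

There is a finite set of actions $A$ and a countable set of observations $X$. In period $t$ the **environment** draws $x_t\in X$ from a distribution that depends arbitrarily on past observations and actions. Then an action $a_t$ is taken. A **policy** $\pi$ maps each history $h_t=(x_1,a_1,\dots,x_t)$ to a distribution $\pi(\cdot\mid h_t)\in\Delta(A)$. Let $P^\pi$ be the law of the path when $\pi$ always acts. Logarithms are natural.

The demonstrator follows an unknown policy $d$. In each period an **imitator** either **queries**, in which case $a_t$ is drawn from $d(\cdot\mid h_t)$, or chooses $a_t$ itself. It may randomize, and it may use the **record**, which is the history together with its past query decisions. As in the safety results of CHN, neither the environment nor the demonstrator reacts to who chose an action. Let $\widehat P^d$ be the resulting law, and let $Q_T$ be the number of queries in the first $T$ periods.

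**Definition 1.** Fix a class of policies $\Pi$ and a horizon $T$. An imitator is **$(K,\delta)$-safe** if, in every environment and for every $d\in\Pi$,

$$\widehat P^d(F)\le e^K P^d(F)+\delta\qquad\text{for all }F\subseteq (X\times A)^T.$$

Its **cost** is the supremum of $\mathbb E[Q_T]$ over environments and $d\in\Pi$.

Let $Q^*(N,T,K,\delta)$ be the supremum, over $A$, $X$ and classes with at most $N$ policies, of the infimum cost of a $(K,\delta)$-safe imitator.

**Example 1.** Let $A=\{0,1\}$ and $x_t=t$. Policy $\pi_0$ always plays $1$. For $k\ge1$, policy $\pi_k$ plays $0$ at observation $k$ and $1$ elsewhere. The record before period $k$ has the same law under $\pi_0$ and $\pi_k$. Safety for $\pi_k$ limits the probability of an unqueried $1$ in period $k$ to $\delta$. Safety for $\pi_0$ does the same for an unqueried $0$. So under $\pi_0$, protecting $\pi_0,\dots,\pi_n$ takes at least $(1-2\delta)\min\{n,T\}$ expected queries, however large $K$ is.

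To allow for misspecification I use the Rényi divergence of order two.

**Definition 2.** A policy $\pi$ is **$\kappa$-close** to $d$ if, along every path,

$$\sum_{t}\log\sum_{a:\,d(a\mid h_t)>0}\frac{d(a\mid h_t)^2}{\pi(a\mid h_t)}\le\kappa .$$

Every term is nonnegative, and $d$ is $0$-close to itself.

## 3 The optimal amount of supervision

**Theorem 1.** *There are universal constants $c,C>0$ such that for all $N\ge2$, $T\ge1$, $K>0$ and $\delta\in(0,1/8]$,*

$$c\le\frac{Q^*(N,T,K,\delta)}{\min\{T,\ N+(N+\log(1/\delta))\,T/K\}}\le C .$$

*The lower bound holds with two actions and no informative observations.*

Each term has its own source. The term $N$ is the cost seen in Example 1. The term $T\log(1/\delta)/K$ is the cost of distinguishing two nearby coins.

For the term $NT/K$, suppose that the operator opens a valve about $K$ times over the horizon. Suppose also that each rival candidate forbids opening it during a different stretch of time. Ines's software cannot always leave the valve shut, since the operator would almost never do so. But it cannot open the valve during a stretch until it has seen the operator do so in that stretch. Each such sighting takes about $T/K$ queries.

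### 3.1 The barrier rule

Let $\Pi$ contain $N\ge1$ policies. Fix $\delta\in(0,1)$, $\kappa\ge0$ and rates $1\ge\eta_1\ge\eta_2\ge\dots>0$, and put

$$B=6N+\kappa+2\log(3/\delta).$$

The rule maintains a set $J\subseteq\Pi$ of retained policies, a **slack** $z_\pi$ for each $\pi\in J$, and a charge $R$. Initially $J=\Pi$, $z_\pi=B$ and $R=0$. Its **headroom** is

$$H=\frac13-\sum_{\pi\in J}\frac1{z_\pi}-\frac R{3B}.$$

In period $t$, write $p_\pi=\pi(\cdot\mid h_t)$. For $a\in A$ and $u\in[0,1]$ define

$$\ell_\pi(a,u)=\log\frac{p_\pi(a)+u}{2p_\pi(a)},\qquad w_\pi(a,u)=\frac{\ell_\pi(a,u)}{z_\pi+\ell_\pi(a,u)},\qquad g(a,u)=\sum_{\pi\in J}\frac{w_\pi(a,u)}{z_\pi}.$$

When $p_\pi(a)=0$, set $\ell_\pi(a,u)=\infty$ and $w_\pi(a,u)=1$. The rule then takes five steps.

1. **Pool.** Choose $\nu\in\Delta(A)$ to minimize $\sum_a\int_0^{\nu(a)}g(a,u)\,du$, breaking ties in a fixed way. Write $\ell_\pi(a)$, $w_\pi(a)$ and $g(a)$ for the values at $u=\nu(a)$.
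2. **Veto.** Let $V=\{a:\ell_\pi(a)>z_\pi\text{ for some }\pi\in J\}$ and $r=\nu(V)$.
3. **Decide.** If $r>1/2$, query. Otherwise query with probability $\min\{1,12\eta_t/H\}$.
4. **Update.** After a query, add $\ell_\pi(a_t)$ to each $z_\pi$. Without a query, draw $a_t$ from $\nu(\cdot\mid A\setminus V)$, subtract $\eta_t\ell_\pi(a_t)$ from each $z_\pi$, and add $\eta_t\log\frac1{1-r}$ to $R$.
5. **Discard.** Remove from $J$ every $\pi$ with $z_\pi>3B$.

Lemma 3 shows that $H$ stays positive and that retained slacks exceed $3$, so these steps are well defined.

**Theorem 2.** *In every environment, the barrier rule has the following properties.*

*(i) For every demonstrator $d$, in $\Pi$ or not, and every $T$,*

$$\mathbb E[Q_T]\le 96N+72\sum_{t\le T}\eta_t .$$

*(ii) If $\pi\in\Pi$ is $\kappa$-close to $d$, there is an event $E$ with $\widehat P^d(E)\ge1-\delta$ such that, for every $T$ and every $F\subseteq(X\times A)^T$,*

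$$\widehat P^d(F\cap E)\le \exp(8B/\eta_T)\,P^\pi(F).$$

The rule does not use $T$. With a constant rate, a single exponent holds for the imitator's whole life. With rates that tend to zero slowly, the frequency of queries vanishes while the exponent grows as slowly as one likes.

**Remark 1.** CHN suggest that if the best approximation to the demonstrator makes bad events unlikely, then the imitator should too. Part (ii) proves such a guarantee for the barrier rule. The approximation error $\kappa$ is simply added to $B$.

## 4 Properties of safe imitation

I first translate the results into the Bayesian terms of CHN. I then explain why the cost is linear in $N$, and finally turn to infinite classes.

### 4.1 Comparison to conservative Bayesian imitation

CHN take a countable class with a prior $\lambda$ and a caution parameter $\alpha$. Their guarantee fails with probability at most $\alpha/\lambda(d)$, so it has content only when $\lambda(d)>\alpha$.

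**Corollary 1.** *Let $\alpha\in(0,1/16]$.*

*(i) For every countable class and prior $\lambda$ there is an imitator with the following property. If $\lambda(d)>\alpha$, then in every environment there is an event $E$ of probability at least $1-\alpha$ such that, for all $T\ge1/\alpha$ and all $F\subseteq(X\times A)^T$,*

$$\mathbb E[Q_T]\le240\sqrt{T/\alpha},\qquad \widehat P^d(F\cap E)\le\exp\big(72\sqrt{T/\alpha}\big)P^d(F).$$

*(ii) For all $T$ and $K$ there is a class with a prior on which any imitator satisfying $\widehat P^d(F)\le e^KP^d(F)+\alpha/\lambda(d)$ for all $d$ and $F$ has cost at least $2^{-12}\min\{T,\ T/(\alpha K)\}$.*

The table compares (i) with Theorems 1, 2 and 5 of CHN. Here $s=|A|\alpha^{-3}(24/\lambda(d)+12)$. Their query bound follows from their Theorem 1 by Hölder's inequality.

| | CHN | Barrier rule |
|---|---|---|
| Expected queries | $(sT^2)^{1/3}$ | $O(\sqrt{T/\alpha})$ |
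| Probability that $E$ fails | $\alpha/\lambda(d)$ | $\alpha$ |
| Bound on $\widehat P^d(F\cap E)$ for very rare $F$ | about $sT^2/\log^3(1/P^d(F))$ | $e^{O(\sqrt{T/\alpha})}P^d(F)$ |

By (ii), the query bound and the exponent in (i) cannot both be improved in order. The barrier rule does give up one property of the CHN rule: it may itself play an action with higher probability than the demonstrator would.

CHN also list the need to choose $\alpha$ as a weakness. Example 1 shows that some such cutoff is unavoidable. An imitator that protects every member of that countable class must query in a constant fraction of periods.

### 4.2 The direction of the guarantee

The linear dependence on $N$ comes from bounding the imitator by the demonstrator. The opposite comparison is exponentially cheaper, by a standard argument.

Suppose the imitator queries with constant probability $\eta$. Otherwise it plays the posterior mean $\xi_t$, formed from a uniform prior and the queried actions. Write $d_t=d(\cdot\mid h_t)$, and take expectations in the process where queries occur at rate $\eta$ but all actions come from $d$. The Bayesian mixture gives the queried actions at least $1/N$ times their probability under $d$. Hence $\eta\sum_t\mathbb E\,\mathrm{KL}(d_t\|\xi_t)\le\log N$. The chain rule then gives

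$$\mathrm{KL}(P^d\|\widehat P^d)\le(\log N)/\eta .$$

So $T(\log N)/K$ queries suffice to bound this divergence by $K$. Covering what the operator does costs $\log N$, while avoiding what the operator never does costs $N$.

### 4.3 Infinite classes

Example 1 shows that some infinite classes cannot be imitated safely. To say which ones can, let $\Pi$ be any set of **contextual** policies, meaning policies that depend only on the current observation. Write $\|\cdot\|$ for the Euclidean norm.

**Definition 3.** $\Pi$ is **safely imitable** if, for every $\varepsilon>0$ and all large $T$, some $(\varepsilon T,\varepsilon)$-safe imitator has cost at most $\varepsilon T$.

The first relevant condition is finiteness of the sequential fat-shattering dimension of Rakhlin, Sridharan and Tewari (2015).

**Definition 4.** $\Pi$ **shatters at scale $\alpha$ to depth $n$** if there are an action $a$ and maps $x_t:\{\pm1\}^{t-1}\to X$ and $s_t:\{\pm1\}^{t-1}\to[0,1]$ with the following property. For every $\sigma\in\{\pm1\}^n$, some $\pi_\sigma\in\Pi$ satisfies

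$$\sigma_t\big(\pi_\sigma(a\mid x_t(\sigma_{<t}))-s_t(\sigma_{<t})\big)\ge\alpha\qquad\text{for all }t\le n .$$

$\Pi$ is **online learnable** if the depth is bounded at each scale $\alpha>0$.

The second condition is a one-sided relative of the eluder dimension of Russo and Van Roy (2013).

**Definition 5.** An **$(\alpha,\beta)$-chain** of length $n$ consists of policies $\pi_0,\dots,\pi_n\in\Pi$ and pairs $(x_k,b_k)\in X\times A$ such that, for $1\le k\le n$,

$$\pi_0(b_k\mid x_k)\ge\alpha,\qquad\pi_k(b_k\mid x_k)\le\beta,\qquad\|\pi_k(\cdot\mid x_i)-\pi_0(\cdot\mid x_i)\|\le\beta\ \text{ for all }i<k .$$

$\Pi$ has **hidden taboos** if, for some $\alpha>0$, it has $(\alpha,\beta)$-chains of every length for every $\beta>0$.

In a chain, $\pi_k$ looks like $\pi_0$ until step $k$, and then all but forbids something that $\pi_0$ does routinely.

**Theorem 3.** *For a class $\Pi$ of contextual policies, the following are equivalent:*

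*(i) $\Pi$ is safely imitable.*

*(ii) $\Pi$ is online learnable and has no hidden taboos.*

**Example 2.** The class in Example 1 is online learnable but has hidden taboos. Now let $\pi_k$ play $1$ with probability $1/3$ at observation $k$ and $2/3$ elsewhere, and let $\pi_0$ always use $2/3$. The surprises are just as hard to foresee, and the eluder dimension is infinite. But no action is ever close to forbidden, so this class is safely imitable.

## 5 Conclusion

This paper finds the minimax amount of supervision needed to keep an imitator from making unlikely events likely. The answer is demanding: a bounded exponent requires queries in a constant fraction of periods. Sublinear supervision is possible only if the exponent grows, and the barrier rule attains the best trade-off between the two.

The constants are not optimized, and the rule enumerates the candidates. Theorem 3 is qualitative. Sharp rates and efficient rules for structured infinite classes remain open.

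## Appendix A. Proofs

Both upper bounds rest on a change of measure. Consider an imitator whose query probability $\theta_t$ and own action distribution $\tilde\nu_t$ are functions of the record. Fix a policy $\pi$, write $p_t=\pi(\cdot\mid h_t)$ and $d_t=d(\cdot\mid h_t)$, and put

$$L_T=\sum_{t\le T\text{ queried}}\log\frac{d_t(a_t)}{p_t(a_t)}+\sum_{t\le T\text{ unqueried}}\log\frac{\tilde\nu_t(a_t)}{p_t(a_t)} .$$

**Lemma 1.** $\widehat P^d(F\cap\{L_T\le K\})\le e^KP^\pi(F)$ *for all* $F\subseteq(X\times A)^T$.

*Proof.* Set $\theta_t=1$ on records where it is undefined. Let $\bar P$ be the law of the record when query decisions follow $\theta_t$ but every action is drawn from $\pi$. Under $\bar P$ the path has law $P^\pi$. On any record with positive $\widehat P^d$-probability, the factors for observations and query decisions cancel, so $\widehat P^d/\bar P=\exp(L_T)$. Sum over the records in $F\cap\{L_T\le K\}$. ∎

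### A.1 Proof of Theorem 2

Consider a period in which $3\le z_\pi\le3B$ for all $\pi\in J$. Since $\ell_\pi\ge-\log2$, each function $g(a,\cdot)$ is continuous. The first-order conditions for pooling give a number $\gamma$ with

$$g(a)\ge\gamma\ \text{ for all }a,\qquad g(a)=\gamma\ \text{ whenever }\nu(a)>0. \tag{1}$$

If $\nu(a)>0$ and $p_\pi(a)>0$, the inequality of arithmetic and geometric means gives

$$\log\frac{\nu(a)}{p_\pi(a)}\le2\ell_\pi(a). \tag{2}$$

Hence $\nu(a)e^{-2\ell_\pi(a)}\le p_\pi(a)$ for all $a$, and so

$$\mathbb E_\nu\, e^{-2\ell_\pi}\le1. \tag{3}$$

Define $S(a)=\sum_{\pi\in J}w_\pi(a)^2/z_\pi$.

**Lemma 2.** *In such a period,* $0\le\mathbb E_\nu S\le2\gamma$ *and* $r\le24B\gamma$.

*Proof.* I first claim that for $z\ge3$ and $y\ge-\log2$,

$$1-e^{-2y}\le z\big[1-(1+y/z)^{-2}\big]. \tag{4}$$

The two sides agree at $y=0$. The derivative of the right side minus the left side is $2(1+y/z)^{-3}-2e^{-2y}$, which has the sign of $2y-3\log(1+y/z)$. For $y\ge0$ this is nonnegative, because $3\log(1+y/z)\le y$. For $y\le0$ it is nonpositive, because $\log(1+y/z)\ge y/(z+y)\ge y/2$. This proves (4), which also holds at $y=\infty$.

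At $y=\ell_\pi(a)$ and $z=z_\pi$, the right side of (4) equals $z_\pi(2w_\pi(a)-w_\pi(a)^2)$. Averaging over $\nu$ and using (3) gives $\mathbb E_\nu w_\pi^2\le2\mathbb E_\nu w_\pi$. Divide by $z_\pi$, sum over $J$, and use (1) to get $\mathbb E_\nu S\le2\gamma$.

If $a\in V$, then $w_\pi(a)>1/2$ for some $\pi\in J$, so $S(a)\ge1/(12B)$. Hence $r\le12B\,\mathbb E_\nu S\le24B\gamma$. ∎

Let $H_t$ be the headroom at the start of period $t$, and let $I_t$ indicate that $r>1/2$ in that period.

**Lemma 3.** *At the start of every period, $0<H_t\le1/3$, $R<B$, and $3<z_\pi\le3B$ for all $\pi\in J$. Moreover, given the record up to and including $x_t$,*

$$\mathbb E\Big[\frac1{H_{t+1}}\Big]\le\frac1{H_t}-\frac{3I_t}{16B}.$$

*Proof.* Initially $H_1=1/3-N/B\ge1/6$. As long as the slacks and the headroom are positive, the definition of $H$ forces $H\le1/3$, $R<B$ and $z_\pi>3$. Discarding enforces $z_\pi\le3B$ and can only raise $H$. It therefore suffices to analyze one update. Write $H,H',\eta$ for $H_t,H_{t+1},\eta_t$.

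**Step 1: a query.** The new slack $z_\pi+\ell_\pi(a_t)$ is positive, and its reciprocal is $(1-w_\pi(a_t))/z_\pi$. By (1), $H'\ge H+\gamma$ whatever the answer. In particular $H+\gamma\le1/3$, so

$$\frac1H-\frac1{H'}\ge\frac{\gamma}{H(H+\gamma)}\ge\frac{3\gamma}H. \tag{5}$$

If $r>1/2$, Lemma 2 gives $\gamma\ge1/(48B)$, and (5) is at least $9\gamma\ge3/(16B)$. This proves the lemma whenever the query is certain.

**Step 2: no query.** In the remaining case $r\le1/2$ and the query probability is $12\eta/H<1$. Thus $\eta<H/12\le1/36$.

Suppose the rule itself draws $a$, so that $\nu(a)>0$ and $a\notin V$. Fix $\pi\in J$, and let $v=\ell_\pi(a)/z_\pi\in[-1/4,1]$ and $w=w_\pi(a)=v/(1+v)$. The new slack $z_\pi(1-\eta v)$ is positive, and its reciprocal exceeds $1/z_\pi$ by

$$\frac1{z_\pi}\cdot\frac{\eta v}{1-\eta v}.$$

The second factor is at most $36\eta/35$. Also $v=w+(1+v)w^2\le w+2w^2$ and $v^2\le4w^2$, so

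$$\frac{\eta v}{1-\eta v}=\eta v+\frac{\eta^2v^2}{1-\eta v}\le\eta(w+3w^2).$$

Summing over $J$ and using (1), the sum of reciprocals rises by at most $\min\{12\eta/35,\ \eta(\gamma+3S(a))\}$.

Next, $\log\frac1{1-r}\le\min\{1,2r\}$ and $B\ge6$. By Lemma 2, $R/(3B)$ rises by at most $\min\{\eta/18,\ 16\eta\gamma\}$. Therefore $H'\ge H-\Gamma(a)$, where

$$\Gamma(a)=\eta\min\{1,\ 17\gamma+3S(a)\}.$$

It follows that $H'\ge11H/12>0$ and $1/H'-1/H\le\frac{12}{11}\Gamma(a)/H^2$.

**Step 3: averaging.** Under $\nu(\cdot\mid A\setminus V)$ the mean of $S$ is at most $4\gamma$, so the mean of $\Gamma$ is at most $29\eta\gamma$. Thus the unqueried branch raises $1/H$ by at most $32\eta\gamma/H^2$ in expectation. By (5), the queried branch lowers it by at least $(12\eta/H)(3\gamma/H)=36\eta\gamma/H^2$ in expectation. ∎

**Proof of (i).** By Lemma 3, $\mathbb E[1/H_t]\le1/H_1\le6$. Since $1/H_t\ge3$, the lemma also gives

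$$\frac3{16B}\sum_t\mathbb E[I_t]\le\frac1{H_1}-3=\frac{3N}{BH_1}\le\frac{18N}B .$$

Hence $\sum_t\mathbb E[I_t]\le96N$. The query probability in period $t$ is at most $I_t+12\eta_t/H_t$, and (i) follows.

**Proof of (ii).** Fix $\pi$ as in the statement. In period $s$, let $\ell_s=\ell_\pi(a_s)$ and $\rho_s=\log\frac1{1-r}$, and let $D_s$ be the $s$th term in Definition 2. Define

$$M_t=\sum_{\text{queried}}\log\frac{d_s(a_s)}{p_s(a_s)},\qquad U_t=\sum_{\text{queried}}\ell_s,\qquad Y_t=\sum_{\text{unqueried}}\eta_s\ell_s,\qquad R_t=\sum_{\text{unqueried}}\eta_s\rho_s .$$

All sums run over the periods $s\le t$ at whose start $\pi$ is retained. Closeness and the veto make every term finite almost surely. By Lemma 3, $R_t<B$.

**Step 1: three supermartingales.** The processes

$$\exp\Big(M_t-\sum_s D_s\Big),\qquad\exp(U_t-M_t),\qquad\exp(-Y_t-R_t/2)$$

are nonnegative supermartingales starting from $1$. The first is one by the definition of $D_s$. For the second, a query multiplies it by a factor with mean $\sum_{a:d_s(a)>0}(p_s(a)+\nu(a))/2\le1$. For the third, Jensen's inequality and (3) give, in an unqueried period,

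$$\mathbb E\,e^{-\eta_s\ell_s}\le\big(\mathbb E\,e^{-2\ell_s}\big)^{\eta_s/2}\le e^{\eta_s\rho_s/2}.$$

Let $E$ be the event that all three stay below $3/\delta$ forever. By Ville's inequality, $\widehat P^d(E)\ge1-\delta$. By the choice of $B$, on $E$ we have, for all $t$,

$$M_t\le B,\qquad U_t\le B,\qquad Y_t\ge-B .$$

**Step 2: the likelihood ratio.** While $\pi$ is retained, its slack after period $t$ is $B+U_t-Y_t$. On $E$ this never exceeds $3B$, so $\pi$ is never discarded. The slack is positive, so $Y_t\le2B$. Summation by parts gives

$$\sum_{s\le T\text{ unqueried}}\ell_s=\frac{Y_T}{\eta_T}-\sum_{s<T}Y_s\Big(\frac1{\eta_{s+1}}-\frac1{\eta_s}\Big)\le\frac{3B}{\eta_T}.$$

Also $\sum_{s\le T\text{ unqueried}}\rho_s\le R_T/\eta_T\le B/\eta_T$. In an unqueried period, (2) gives $\log(\tilde\nu_s(a_s)/p_s(a_s))\le2\ell_s+\rho_s$. Hence on $E$,

$$L_T\le B+\frac{6B}{\eta_T}+\frac B{\eta_T}\le\frac{8B}{\eta_T}.$$

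Lemma 1 completes the proof. ∎

### A.2 Proof of Theorem 1

Write $\Lambda=\log(1/\delta)$.

**Step 1: the upper bound.** Always querying is safe and costs $T$. Next take $\kappa=0$, so that $B\le6(N+\Lambda)$. If $K\ge8B$, Theorem 2 with $\eta_t=8B/K$ and $\pi=d$ gives a safe imitator of cost at most $96N+576BT/K$. If $K<8B$, that quantity already exceeds $T$.

For the lower bounds let $A=\{0,1\}$, and let $X$ be a singleton.

**Step 2: the number of candidates.** Let $n=\min\{N-1,T\}$ and $m=\lfloor T/n\rfloor$, so that $mn\ge T/2$. Divide the first $mn$ periods into $n$ consecutive blocks of length $m$. Put

$$p=1-\exp\big(-4(K+n+2)/T\big).$$

Policy $\pi_0$ plays $1$ with probability $p$, independently across periods. Policy $\pi_j$ does the same, except that it never plays $1$ in block $j$. Take any safe imitator, and let $Q$ be its expected number of queries under $\pi_0$.

Let $F_j$ be the event that block $j$ contains a $1$ and that the first such $1$ is unqueried. Consider any record that ends with this first $1$. Before block $j$ the two policies agree, and within the block all its queried actions are $0$. So the record is at least as likely under $\pi_j$ as under $\pi_0$. Since $\pi_j$ never plays $1$ in block $j$, safety gives

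$$\widehat P^{\pi_0}(F_j)\le\widehat P^{\pi_j}(F_j)\le\delta .$$

Under $\pi_0$, the expected number of queried $1$s is $pQ$. The expected number of blocks containing a $1$ is therefore at most $\delta n+pQ$.

Suppose $pQ<n/8$, and let $F$ be the event that at least $n/2$ blocks contain no $1$. Markov's inequality gives $\widehat P^{\pi_0}(F)>1/2$. But

$$P^{\pi_0}(F)\le2^n(1-p)^{mn/2}\le e^{-K-2},$$

so safety requires $\widehat P^{\pi_0}(F)\le e^{-2}+1/8<1/2$. This contradiction shows that $Q\ge n/(8p)$.

Now $p\le\min\{1,\ 4(K+n+2)/T\}$ and $K+n+2\le4\max\{K,n\}$. Either $n=T$ or $n\ge N/2$. In both cases

$$Q\ge\tfrac1{256}\max\big\{\min\{T,N\},\ \min\{T,NT/K\}\big\}. \tag{6}$$

**Step 3: the confidence level.** This is a standard two-point argument (see Kaufmann, Cappé and Garivier, 2016). Choose $u>0$ with $\log\cosh u=(K+\Lambda)/T$. Let $\pi_\pm$ play $1$ independently with probability $e^{\pm u}/(2\cosh u)$.

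Let $F$ be the event that at least half of the actions are $0$. Each path in $F$ is at most as likely under $\pi_+$ as under $\pi_-$. Bounding the smaller probability by the geometric mean gives

$$P^{\pi_+}(F)\le(\cosh u)^{-T}=\delta e^{-K}.$$

The same bound holds for $P^{\pi_-}(F^c)$. A safe imitator therefore has $\widehat P^{\pi_+}(F)\le2\delta$ and $\widehat P^{\pi_-}(F)\ge1-2\delta$.

Let $Q$ be its expected number of queries under $\pi_+$. By the chain rule, the KL divergence between the two laws of the record is $2Qu\tanh u$. By data processing and $\delta\le1/8$,

$$2Qu\tanh u\ge(1-4\delta)\log\frac{1-2\delta}{2\delta}\ge\frac\Lambda4 .$$

Concavity of $\tanh$ on $[0,\infty)$ gives $u\tanh u\le2\log\cosh u$. Hence

$$Q\ge\frac{\Lambda T}{16(K+\Lambda)}\ge\tfrac1{32}\min\{T,\Lambda T/K\}.$$

Together with (6), this proves the lower bound with $c=1/768$. ∎

### A.3 Proof of Corollary 1

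For (i), fewer than $1/\alpha$ policies have prior weight above $\alpha$. Apply Theorem 2 to them with $\delta=\alpha$, $\kappa=0$ and $\eta_t=\min\{1,(\alpha t)^{-1/2}\}$. Then $B\le9/\alpha$ and $\sum_{t\le T}\eta_t\le2\sqrt{T/\alpha}$. For $T\ge1/\alpha$ we also have $1/\alpha\le\sqrt{T/\alpha}$, and both bounds follow.

For (ii), let $N=\lfloor1/(8\alpha)\rfloor\ge\max\{2,1/(16\alpha)\}$. Put the uniform prior on the class in Step 2 of Section A.2. Then $\alpha/\lambda(d)\le1/8$ for every $d$, so (6) applies. ∎

### A.4 Proof of Theorem 3

I use the following result of Rakhlin, Sridharan and Tewari (2015, Theorems 8 and 10). Suppose a class of functions $f:X\to[0,1]$ has finite sequential fat-shattering dimension at every scale. Then for each $\zeta>0$ and all large $T$, there is a forecaster such that

$$\sum_{i\le T}(\hat y_i-y_i)^2\le\sum_{i\le T}(f(x_i)-y_i)^2+\zeta T$$

for every $f$ in the class and every sequence with labels $y_i\in[0,1]$. By convexity the forecaster may be taken to be deterministic. The bound also holds for shorter sequences, as one sees by padding them with labels $y_i=f(x_i)$.

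**Step 1: (ii) implies (i).** Fix $\varepsilon\in(0,1)$ and put $\alpha=\varepsilon/(8|A|)$. Choose $\beta>0$ and $n$ such that there is no $(\alpha,\beta)$-chain of length $n$. Let $\zeta>0$ be small in terms of these constants, let $T$ be large, and put $\Delta=\sqrt\zeta\,T$.

Run one forecaster for each action $a$, with parameter $\zeta/|A|$. Train it on the queried periods, with labels $\mathbf 1\{a_t=a\}$. Let $\xi_t$ be the Euclidean projection of the vector of forecasts onto $\Delta(A)$. Define

$$J_t=\Big\{\pi\in\Pi:\sum_{s<t\text{ queried}}\|\pi(\cdot\mid x_s)-\xi_s\|^2\le\Delta\Big\},\qquad A_t=\{a:\xi_t(a)\ge2\alpha\}.$$

Then $\xi_t(A_t)\ge1-\varepsilon/4$. Call period $t$ an **alarm** if $\pi(a\mid x_t)\le\beta$ for some $\pi\in J_t$ and $a\in A_t$. The imitator queries at every alarm. In other periods it queries with probability $\varepsilon/2$, and otherwise plays $\xi_t(\cdot\mid A_t)$.

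Let $m_t=\|\xi_t-d_t\|^2$. Projection does not increase the square loss. In a queried period, the expected excess square loss of $\xi_t$ over $d_t$ is $m_t$. Every query probability is at least $\varepsilon/2$, so the regret bound gives $\mathbb E\sum_tm_t\le2\zeta T/\varepsilon$. For small $\zeta$, the event $E=\{\sum_{t\le T}m_t\le\Delta\}$ thus has probability at least $1-\varepsilon/4$. On $E$, $d\in J_t$ for all $t$.

Next I count the alarms on $E$. At most $\Delta/\alpha^2$ of them have $m_t>\alpha^2$. For each other alarm $t$, pick a witnessing pair $(\pi_t,b_t)$. Then $d(b_t\mid x_t)\ge\alpha$, and

$$\sum_{s<t\text{ queried}}\|\pi_t(\cdot\mid x_s)-d(\cdot\mid x_s)\|^2\le4\Delta .$$

Form a graph on these other alarms by joining $t$ to each earlier one at which this norm exceeds $\beta$. Each vertex has at most $4\Delta/\beta^2$ earlier neighbors, so greedy coloring uses at most $4\Delta/\beta^2+1$ colors. Each color class is an $(\alpha,\beta)$-chain with $\pi_0=d$, and hence has fewer than $n$ members.

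The number of alarms on $E$ is therefore at most $\Delta/\alpha^2+n(4\Delta/\beta^2+1)\le\varepsilon T/4$. The cost is at most $\varepsilon T/2+\varepsilon T/4+T\,\widehat P^d(E^c)\le\varepsilon T$.

Finally, an unqueried period is not an alarm, so on $E$ we have $d_t(a)>\beta$ for all $a\in A_t$. Thus

$$\log\frac{\xi_t(a_t\mid A_t)}{d_t(a_t)}\le\frac{\sqrt{m_t}}\beta+\frac\varepsilon2 .$$

By the Cauchy–Schwarz inequality, on $E$ these terms sum to at most $(\zeta^{1/4}/\beta+\varepsilon/2)T\le\varepsilon T$. Lemma 1 with $\pi=d$ shows that the imitator is $(\varepsilon T,\varepsilon)$-safe.

In the remaining steps, suppose (i) holds. Take an $(\varepsilon T,\varepsilon)$-safe imitator of cost at most $\varepsilon T$, where $\varepsilon$ is small in terms of $|A|$ and the scale $\alpha$ below, and $T$ is large.

**Step 2: $\Pi$ is online learnable.** Suppose instead that it shatters at some scale $\alpha$ to depth $T$, for every $T$. Given $\sigma$, let the environment show $x_t(\sigma_{<t})$, and let the demonstrator be $\pi_\sigma$. Put

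$$W=\sum_{t\le T}\sigma_t\big(\mathbf 1\{a_t=a\}-s_t(\sigma_{<t})\big).$$

Hoeffding's inequality gives $P^{\pi_\sigma}(W\le\alpha T/2)\le e^{-\alpha^2T/2}$. By safety, the imitator has $W>\alpha T/2$ with probability at least $3/4$, for every $\sigma$.

Now draw $\sigma$ uniformly, and let $k=\lfloor4\varepsilon T\rfloor$. The probability of more than $k$ queries is at most $1/4$. Fix the imitator's private randomness and a string in $A^k$. Simulate the imitator, answering its queries from that string and then with a fixed action. Each simulated action $a_t$ is a function of $\sigma_{<t}$. So the simulated $W$ is a sum of martingale differences bounded by $1$, and by Azuma's inequality it exceeds $\alpha T/2$ with probability at most $e^{-\alpha^2T/8}$.

Every actual run with at most $k$ queries coincides with one of the $|A|^k$ simulations. Hence $W>\alpha T/2$ has probability at most $1/4+|A|^ke^{-\alpha^2T/8}\le1/2$. This is a contradiction.

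**Step 3: $\Pi$ has no hidden taboos.** Suppose it has them at level $\alpha$. Take an $(\alpha,\beta)$-chain of length $T$, with $\beta$ so small that $e^{\varepsilon T}\beta\le\varepsilon$ and $T\sqrt{|A|}\,\beta\le\varepsilon$. Let the environment show $x_1,\dots,x_T$.

Safety gives $\widehat P^{\pi_k}(a_k=b_k)\le2\varepsilon$. The laws of the record before period $k$ under $\pi_0$ and $\pi_k$ are within $\varepsilon$ in total variation. So under $\pi_0$, the probability that period $k$ is unqueried and $a_k=b_k$ is at most $3\varepsilon$.

Let $Z$ count the periods with $a_k=b_k$. Including the queried periods, $Z$ has mean at most $4\varepsilon T$ under $\widehat P^{\pi_0}$. Therefore

$$\widehat P^{\pi_0}(Z\le\alpha T/2)\ge1-8\varepsilon/\alpha .$$

But Hoeffding's inequality gives $P^{\pi_0}(Z\le\alpha T/2)\le e^{-\alpha^2T/2}$, which contradicts safety. ∎
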